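\documentclass{amsart}
\usepackage{latexsym,amssymb}
\def\proof{\medskip\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$\medskip}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\rot{\mathrm{rot}}
\def\dwr{\Delta(B_{lm})/S_l\wr S_m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{qn}{Question}[section]
\newtheorem{examp}{Example}[section]

\begin{document}

\title[Cohen-Macaulay quotients of spheres]{Cohen-Macaulayness in odd characteristic for the quotient of a sphere by a finite linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we determine the finite groups $G\subset O(V)$ for which the quotient $S(V)/G$ of the unit sphere is Cohen-Macaulay in characteristic $p$. For orientation-preserving $G$, this decides when $V/G$ is a mod $p$ homology manifold. The answer is a numerical condition on certain minimal isotropy groups, together with a second condition which is needed exactly when $p$ is $5$, $7$ or $11$. The theorem is a mod $p$ counterpart of the theorems of Chevalley-Shephard-Todd and Mikha\^ilova-Lange. It applies to all quotients of finite Coxeter complexes, and in particular it answers Hersh's question about odd torsion in $\dwr$.
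\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Euclidean space with unit sphere $S(V)$, and let $G$ be a finite subgroup of $O(V)$. A basic example is a permutation group $G\subset S_n$ acting on the order complex $\Delta(B_n)$ of the Boolean algebra, which triangulates a sphere. If $\Delta(B_n)/G$ is Cohen-Macaulay over a field $k$, then so is the ring $k[x_1,\dots,x_n]^G$. Hersh [He] showed that $\dwr$ is Cohen-Macaulay in characteristic $p>m$, found local $2$-torsion when $l>2$ and $m>1$, and asked about the primes in between. We will answer the corresponding question for every finite linear group and every odd prime $p$.

The {\bf support} of an element or subgroup of $G$ is the orthogonal complement of its fixed space. For a subspace $U$, let $G(U)$ be the group of elements supported in $U$. The groups $G(U)$ are exactly the {\bf isotropy groups} $G_v$ for $v\in V$, and we write $c(H)=\dim\supp H$. A {\bf rotation} is an element with two-dimensional support, and a {\bf rotation group} is a group generated by rotations. Let $H^\rot$ be the subgroup of $H$ generated by its rotations, and let $\overline H=H/H^\rot$.

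\begin{defn}
An isotropy group $H$ of $G\subset SO(V)$ is {\bf critical} if it is minimal among the isotropy groups for which $p$ divides $|\overline H|$. In this case a Sylow $p$-subgroup $C$ of $\overline H$ is cyclic (Proposition \ref{critical}), and we let $e(H)=[N_{\overline H}(C):C_{\overline H}(C)]$, a divisor of $p-1$.
\end{defn}

\begin{thm}\label{main}
Let $p$ be an odd prime and let $G\subset SO(V)$ be finite. Then $S(V)/G$ is Cohen-Macaulay over $\F_p$ if and only if
\begin{enumerate}
\item $c(H)=2e(H)$ for every critical isotropy group $H$, and
\item in case $p\in\{5,7,11\}$, the group $\overline H$ has abelian Sylow $p$-subgroups for every isotropy group $H$ with $c(H)=2p$.
\end{enumerate}
For finite $G\subset O(V)$, the quotient by $G$ is Cohen-Macaulay over $\F_p$ if and only if the quotient by $G\cap SO(V)$ is.
\end{thm}

The closest earlier result is over the integers. Completing work of Mikha\^ilova [Mi], Lange [La1, La2] proved that $V/G$ is an integral homology manifold exactly when $G$ is a product of a rotation group and binary icosahedral groups acting on orthogonal summands. Blum-Smith and Marques [BM] used Lange's work to find the permutation groups whose polynomial invariants are Cohen-Macaulay over all fields. For permutation invariants at a single prime, there is a criterion of Kemper [Ke2] when $p^2\nmid|G|$, and an algorithm of Campbell and Wehlau [CW].

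Section 2 recalls what we need about quotient complexes and rotation groups. Section 3 shows that (1) is necessary and gives a test for a quotient to be a homology sphere. Section 4 applies this test to groups without rotations, and Section 5 accounts for the primes $5$, $7$ and $11$. In Section 6 we remove the rotations, finish the proof and return to $\dwr$.

The main idea is to compare two facts about cup products, and so avoid computing the homology of the quotient. In a smallest counterexample, $S(V)/G$ is a homology manifold, so its cup product pairing is nondegenerate. On the other hand, we find a subgroup $K$ of index prime to $p$ such that $S(V)/K$ is a union of two acyclic pieces, so all products vanish. The classification of finite simple groups is not used. The prime $2$ remains open; we explain at the end why it needs a different answer.

\section{Quotient complexes, subrings of invariants and rotation groups}

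Throughout, $p$ is odd, Sylow subgroups are Sylow $p$-subgroups unless we say otherwise, and (co)homology has coefficients in $\F_p$. The terms acyclic, homology sphere and homology manifold refer to these coefficients. Standard facts about finite groups may be found in [Go].

Let us call $G$ {\bf Cohen-Macaulay} if $S(V)/G$ is Cohen-Macaulay over $\F_p$. By [Mu], this means that all local homology groups of $V/G$ vanish below degree $\dim V$. Near the image of $v$, the space $V/G$ is the product of a Euclidean space with the cone over $S(\supp G_v)/G_v$. Hence $G$ is Cohen-Macaulay exactly when, for each nontrivial isotropy group $H$, the space $S(\supp H)/H$ has no reduced cohomology below its dimension. The property passes to isotropy groups and is unaffected by trivial summands of $V$. For $G\subset SO(V)$ it says that $V/G$ is a homology manifold.

If $K\subset G$ has index prime to $p$, then the transfer shows that $H^*(X/G)\to H^*(X/K)$ is injective for any $G$-complex or pair of complexes $X$ [Br, Ch. III]. In particular, if $K$ is Cohen-Macaulay then so is $G$.

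The link with invariant theory goes back to Garsia and Stanton [GS]. The next statement combines [Re], [St], [Du] and Reiner's appendix to [He].

\begin{thm}[Reiner, Stanley, Duval]\label{rings}
Let $\Delta$ be a balanced simplicial complex with a color-preserving action of $G$. Then $k[\Delta]^G$ is Cohen-Macaulay if and only if $\Delta/G$ is Cohen-Macaulay over $k$. If this holds for $\Delta=\Delta(B_n)$ and $G\subset S_n$, then $k[x_1,\dots,x_n]^G$ is Cohen-Macaulay.
\end{thm}

The following is proved in [La1]. Its last sentence rests on [La3] and [DL].

\begin{thm}[Lange]\label{lange}
If $N\subset SO(V)$ is a rotation group, then $S(V)/N$ is a PL sphere and the isotropy groups of $N$ are rotation groups. If moreover $\dim V=4$ and $N$ is normal in a finite group $K\subset O(V)$, then the action of $K/N$ on $S(V)/N$ is topologically conjugate to an orthogonal action.
\end{thm}

It follows that $H\cap G^\rot=H^\rot$ for every isotropy group $H$ of $G$. We also need the following portion of the list in [LM, Theorem 1], where $W^+$ denotes the orientation-preserving subgroup of a real reflection group $W$.

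\begin{thm}[Lange-Mikha\^ilova]\label{list}
An absolutely irreducible rotation group in even dimension $n\ge6$ is one of the following:
\begin{itemize}
\item[(a)] an imprimitive group with an abelian normal subgroup containing a rotation;
\item[(b)] $W^+(A_n)$, $W^+(E_6)$, $W^+(E_6)\times\{\pm1\}$, $W^+(E_8)$ or $PSL_2(7)\subset SO(6)$;
\item[(c)] a subgroup of $SO(8)$ with a normal extraspecial subgroup $2^{1+6}_+$ and quotient $GL_3(2)$ or $A_8$.
\end{itemize}
\end{thm}

\section{Two obstructions and a test for homology spheres}

We start with the last assertion of Theorem \ref{main}.

\begin{lem}\label{orient}
A group $G$ is Cohen-Macaulay if and only if $G^+=G\cap SO(V)$ is.
\end{lem}

\proof
One direction is the transfer. For the other, suppose $G\ne G^+$ is Cohen-Macaulay and $n=\dim V\ge2$. By induction on $n$, the space $M=S(V)/G^+$ is an orientable homology manifold. The involution generating $G/G^+$ reverses its orientation. Hence Poincar\'e duality pairs the $(-1)$-eigenspace in $H^j(M)$ with the $(+1)$-eigenspace in $H^{n-1-j}(M)$. The $(+1)$-eigenspaces make up $H^*(S(V)/G)$, so both eigenspaces vanish for $0<j<n-1$.
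\EOP

From now on $G\subset SO(V)$. The next two results adapt a familiar argument about minimal isotropy groups (cf. [La2], [BM], [Ke1]).

\begin{prop}\label{critical}
If $H$ is critical, then $\overline H$ has cyclic Sylow subgroups, and $H$ is Cohen-Macaulay if and only if $c(H)=2e(H)$.
\end{prop}

\proof
Write $c=c(H)$, and let $X$ be the $(c-1)$-sphere $S(\supp H)/H^\rot$. The point stabilizers of $\overline H$ on $X$ are the groups $\overline{H_v}$, whose orders are prime to $p$. Thus a Sylow subgroup of $\overline H$ acts freely on a sphere, so it is cyclic. With $e=e(H)$, it follows that $H^j(\overline H)\ne0$ exactly when $j\equiv0$ or $-1\pmod{2e}$.

The condition on stabilizers also shows that $H^*(X/\overline H)$ is the Borel cohomology of $X$. By the Gysin sequence it agrees with $H^*(\overline H)$ below degree $c-1$. Since it vanishes in large degrees, the Euler class in $H^c(\overline H)$ is not nilpotent, so $2e$ divides $c$. Hence $X/\overline H$ is a homology sphere if and only if $c=2e$. The smaller isotropy groups are Cohen-Macaulay by Theorem \ref{lange} and the transfer.
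\EOP

\begin{lem}\label{perfect}
A Cohen-Macaulay group without rotations has no quotient of order $p$.
\end{lem}

\proof
Given such a quotient map, let $H$ be a minimal isotropy group on which it is nontrivial, with kernel $H_0\subset H$ and support $U$. Then $H/H_0$ acts freely on the connected space $S(U)/H_0$, so $H^1(S(U)/H)\ne0$. This forces $\dim U=2$, and then $H$ contains a rotation.
\EOP

\begin{lem}\label{test}
Suppose that $G_v$ is Cohen-Macaulay for all $v\ne0$. Suppose also that a Sylow subgroup $P$ of $G$ normalizes a Cohen-Macaulay subgroup $L$, and that $Pv\subseteq Lv$ for some $v\ne0$. Then $G$ is Cohen-Macaulay.
\end{lem}

\proof
The space $X=S(V)/L$ is an orientable homology manifold and a homology sphere, and $P$ fixes the point $x\in X$ determined by $v$. Triangulate $X$ equivariantly with $x$ as a vertex. Let $X_1$ be the closed star of $x$ and $X_2$ the complement of its open star. The fundamental class of $X$ generates the local homology at $x$, so $X_2$ is acyclic, as is $X_1$. By Smith theory $X_1/P$ and $X_2/P$ are acyclic [Br, Ch. III]. They cover $S(V)/LP$, so on this space every cup product of classes of positive degree is zero.

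Since $[G:LP]$ is prime to $p$, the same is true on $S(V)/G$. But $S(V)/G$ is an orientable homology manifold, so by Poincar\'e duality it is a homology sphere.
\EOP

\section{Groups without rotations}\label{small}

Throughout Sections \ref{small} and \ref{except}, the group $G$ contains no rotations and satisfies condition (1) of Theorem \ref{main}.

\begin{examp}
{\rm Consider the monomial matrices in $SU(n)$ whose nonzero entries are $2p$-th roots of unity. For $2\le n<p$, the critical groups are binary dihedral groups supported on two coordinates. They have $c=4$ and $e=2$, so (1) holds. For $n\ge p$, the alternating group on $p$ coordinates is also critical, with $c=2(p-1)$ and $e=(p-1)/2$, so (1) fails.}
\end{examp}

Let us call a Sylow subgroup $C$ of a critical group $H$ an {\bf atom}. By minimality of $H$, every nonidentity element of $C$ has support $U=\supp H$. Here $\dim U=2e$ with $2\le e\le p-1$. No support of an atom properly contains another, and within a $p$-group an atom is determined by its support.

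We will often use that {\it a $p$-group acting on a real space of dimension less than $2p$ has abelian image}. Indeed, a nonlinear irreducible character of a $p$-group has degree at least $p$ and is not real.

\begin{lem}\label{scalars}
With $C,H,U,e$ as above, let $D\subset O(V)$ be a finite abelian $p$-group which contains $C$ and normalizes $H$. Then some $h\in N_H(D)$ of order prime to $p$ acts on $C$ with order $e$, and $D=C\times C_D(h)$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $C_D(h)$ acts trivially on $U$.
\item[(b)] $U$ is a sum of $e$ planes which are isotypic components of $D$ and are permuted cyclically by $h$. The group $C_D(h)$ acts on $U$ by scalars for some complex structure.
\end{itemize}
\end{lem}

\proof
The group $D$ is a Sylow subgroup of $HD$ and centralizes $C$. By the Frattini argument, every automorphism of $C$ induced by $H$ is induced by $N_H(D)$. This gives $h$. Since $C=[C,h]\subseteq[D,h]\subseteq D\cap H=C$, coprime action gives $D=C\times C_D(h)$.

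Write the characters of $D$ additively as pairs $(\alpha,\beta)$ according to this product. Then $h$ sends $(\alpha,\beta)$ to $(\omega\alpha,\beta)$, where $\omega$ is a primitive $e$-th root of unity in $\mathbb Z_p$. For each of the $2e$ characters in $U\otimes\C$, the part $\alpha$ is faithful. If one of them has $\beta\ne0$, then the $2e$ distinct characters $\pm(\omega^i\alpha,\beta)$ all occur, which gives (b).
\EOP

Now let $D$ be an abelian $p$-subgroup of $G$. Join two of its atoms when their supports are not orthogonal. The sum of the supports in a connected component of this graph will be called a {\bf cluster} of $D$. Distinct clusters are orthogonal.

\begin{lem}\label{clusters}
In a cluster with more than one atom, all atoms have the same order and the same value of $e$, and all are in case (b). If the cluster consists of $r$ planes, then $e=2$ or $r=e+1$.
\end{lem}

\proof
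Let $C\ne C'$ be joined, with supports $U,U'$ and elements $h,h'$. A generator $(x,y)\in C\times C_D(h)$ of $C'$ is killed by some but not all of the characters on $U$. So case (b) holds. If two of the values $\omega^i\alpha(x)+\beta(y)$ were zero, then all would be. Hence exactly one plane of $U$ lies outside $U'$, and vice versa. Thus $Y=U+U'$ has $e+1$ planes. The group $\langle h,h'\rangle$ permutes them transitively, so any $e$ of them support an atom of $D$ conjugate to $C$.

Suppose $e\ge3$ and that another support $U''$ meets $Y$ without lying in it. Then $U''$ has exactly $e-1$ planes in $Y$. Omitting one of these from $Y$ gives a support which shares $e-2\ge1$ planes with $U''$. This contradicts the previous paragraph.
\EOP

\begin{thm}\label{norot}
Suppose that every proper isotropy group of $G$ is Cohen-Macaulay, and that every isotropy group $H$ with $c(H)=2p$ has abelian Sylow subgroups. Then $G$ is Cohen-Macaulay.
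\end{thm}

\proof
We may assume that $V=\supp G$ and that $p$ divides $|G|$. We verify the hypothesis of Lemma \ref{test} in four steps.

\medskip\noindent{\it Step 1: every cluster has dimension less than $2p$.} Otherwise Lemma \ref{clusters} gives $p$ planes whose sum $Y$ is the sum of a connected family of supports. (Take a subtree if $e=2$, and the whole cluster if $r=e+1$.) The corresponding elements $h$ normalize $D\cap G(Y)$ and permute these planes transitively. So some $p$-element of $G(Y)$ normalizes $D\cap G(Y)$ and permutes the planes cyclically. It moves the support of an atom, so $G(Y)$ has a nonabelian $p$-subgroup, contrary to hypothesis.

\medskip\noindent{\it Step 2: the atoms in any $p$-subgroup $R$ commute.} Let $A$ be maximal among the abelian subgroups of $R$ generated by atoms, and suppose some atom of $R$ is not in $A$. Then some such atom $C'$ normalizes $A$. This is clear if $A$ is normal, and otherwise we find $C'$ in $A^g$ for any $g\in N_R(N_R(A))\setminus N_R(A)$.

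The clusters of $A$ have dimension at least $4$, so a $p$-element which moves one has support of dimension at least $4(p-1)$. Hence $C'$ preserves each cluster. By Step 1 it commutes with $A$ on each cluster, and $A$ is trivial on their orthogonal complement. This contradicts maximality.

\medskip
We may therefore speak of the clusters of any $p$-subgroup. Fix a Sylow subgroup $P$ of $G$. Choose a cluster $Y$ of $P$ whose atoms generate a group $A$ of largest possible order. Then in every $p$-subgroup containing $A$, the space $Y$ is a cluster and its atoms generate $A$. Let $P_Y$ be the setwise stabilizer of $Y$ in $P$, and let $R\supseteq P_Y$ be a Sylow subgroup of the setwise stabilizer of $Y$ in $G$. Let $D$ be the image of $R$ in $O(Y)\subseteq O(V)$. It is abelian and contains $A$.

\medskip\noindent{\it Step 3: $D=A$.} Let $W$ be generated by the groups $N_H(D)$, where $H$ runs over the critical groups of the atoms in $A$. The $p$-subgroups of $WD\subset O(Y)$ are abelian, so $W$ acts on $D$ through a group of order prime to $p$. We have $[D,W]=A$, and hence $D=A\times Z$ with $Z=C_D(W)$.

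Suppose $Z\ne1$. By Lemma \ref{scalars} and the connectedness of the cluster, each nonidentity element of $Z$ has just one conjugate pair of eigenvalues on $Y$. An element $y\in Z$ of order $p$ is therefore a scalar for a complex structure on $Y$ which is preserved by $D$ and $W$. The complex determinant gives a character $\lambda$ of $R$. It is trivial on $A=[D,W]$, and $\det y\ne1$ because $\dim_\C Y<p$.

Choose a $D$-invariant plane $\ell$ in the support of an atom, and an element $a$ of that atom such that $ya$ is the identity on $\ell$. A lift of $ya$ to $R$ lies in the proper isotropy group $G'=G(\ell^\perp)$, and $\lambda$ is nontrivial on it. We will extend $\lambda$ to a character of $G^*=G'R$. Then $G'$ has a quotient of order $p$, contradicting Lemma \ref{perfect}.

Every $p$-subgroup of $G^*$ containing $A$ preserves $\ell$, hence preserves the cluster $Y$. So $R$ is a Sylow subgroup of $G^*$. By the focal subgroup theorem, it suffices to show that $\lambda$ agrees on elements of $R$ which are conjugate in $G^*$.

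If $g\in G^*$ and $gAg^{-1}\subseteq R$, then $gY$ is a cluster of $R$ containing $\ell$, so $gAg^{-1}=A$. Thus $A$ is weakly closed in $R$, and it is also central in $R$. By Burnside's fusion argument, our two elements are conjugate in $N_{G^*}(A)$. The image of this normalizer in $O(Y)$ has the abelian Sylow subgroup $D$. By the same argument, the images of our two elements are conjugate by an element $m$ of this image which normalizes $D$. Now $m$ permutes the atoms of $A$, so it normalizes $W$ and $Z$. It acts on $\ell$ as an element of $SO(2)$, and $Z$ acts faithfully on $\ell$, so $m$ centralizes $y$. Hence $m$ is complex linear and preserves determinants, as required.

\medskip\noindent{\it Step 4.} Let $C\subseteq A$ be an atom, with critical group $H$ and support $U$. Take $u\ne0$ in an $A$-invariant plane of $U$. By Lemma \ref{clusters}, $A$ has exponent $|C|$, so $Au=Cu$. By Step 3, $P_Y$ preserves $U$ and $P_Yu\subseteq Hu$. Let $g$ run over representatives of $P/P_Y$. The subspaces $gU$ are orthogonal, so $L=\prod gHg^{-1}$ is Cohen-Macaulay by Proposition \ref{critical}. It is normalized by $P$, and $v=\sum gu$ satisfies $Pv\subseteq Lv$.
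\EOP

\section{The primes $5$, $7$ and $11$}\label{except}

This section examines the groups excluded from Theorem \ref{norot}. We first show that they exist.

\begin{examp}\label{heis}
{\rm For $p=5,7,11$, let $\Gamma\subset SL_2(p)$ be a subgroup isomorphic to $Q_8$, $SL_2(3)$, $SL_2(5)$, respectively. It has order prime to $p$ and contains $(p+1)/2$ cyclic subgroups of order $p-1$. No two of these share an eigenline, so every line in $\F_p^2$ is an eigenline of one of them. Let $P$ be the Heisenberg group of order $p^3$, and let $G=(P\rtimes\Gamma)\times\{\pm1\}$ act on $\C^p$ by the Weil representation.

A nonscalar element has trace of absolute value at most $1$, so $G$ has no rotations. The atoms are the noncentral subgroups of order $p$, each of which fixes one complex line. The matrix $\diag(\omega,\omega^{-1})\in SL_2(p)$ acts on functions on $\F_p$ by $f(t)\mapsto\pm f(\omega t)$. Up to sign it therefore fixes the delta function at $0$, and it acts with order $p-1$ on the atom fixing that function when $\omega$ is a primitive root. By conjugation, every critical group has $e=p-1$ and $c=2(p-1)$. Thus $G$ satisfies (1) but not (2).}
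\end{examp}

\begin{prop}\label{exotic}
If $\dim V=2p$ and $G$ has a nonabelian Sylow subgroup $P$, then $p\in\{5,7,11\}$ and $H^3(S(V)/G)\ne0$.
\end{prop}

\proof
We may identify $V$ with $\C^p$ so that $P$ is an irreducible subgroup of $U(p)$. Its center $Z$ consists of scalars. Let $z\in Z$ have order $p$, and put $G_0=C_G(z)=G\cap U(p)$. In this proof a line means a complex line.

Call $E\subset G_0$ a {\bf frame group} if $E\cong(\mathbb Z/p)^2$, $z\in E$, and $E$ has $p$ distinct eigenlines. Then $\langle z\rangle$ is the only subgroup of order $p$ in $E$ with no nonzero fixed vector. We need two observations about frame groups.
\begin{itemize}
\item[(i)] An element of $G$ which normalizes $E$ and fixes one of its eigenlines pointwise lies in $G_0$. Indeed, it normalizes $\langle z\rangle$, which acts faithfully on that line.
\item[(ii)] If $Y$ is a sum of fewer than $p$ eigenlines, then a Sylow subgroup $D$ of $C_G(E)$ contains a Sylow subgroup of $G(Y)$. Indeed, for $Y\ne0$, a Sylow subgroup of $G(Y)D$ containing $D$ preserves $Y$ and $Y^\perp$. So it is abelian, and it equals $D$.
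\end{itemize}

Since $P$ is not cyclic, it has a normal subgroup $E\cong(\mathbb Z/p)^2$. This is a frame group, and $P$ permutes its eigenlines $\ell_1,\dots,\ell_p$ cyclically, with diagonal kernel $D=C_P(E)$. By (ii), $D$ contains an atom. The $P$-translates of its support are connected because $p$ is prime, so $V$ is a single cluster of $D$. By Lemma \ref{clusters}, $e=2$ or $e=p-1$.

\medskip\noindent{\it Step 1: $e\ne2$.} Suppose $e=2$, and number the lines so that each $\ell_i\oplus\ell_{i+1}$ supports an atom, with indices modulo $p$. The two nontrivial eigenvalues of an element of order $p$ in such an atom are equal or inverse. If they were equal, an alternating product of its $p$ translates would be a rotation. So they are inverse, and it follows that the element $h_i$ of Lemma \ref{scalars} exchanging $\ell_i$ and $\ell_{i+1}$ is complex linear.

Choose a basis $b_i\in\ell_i$ with $h_ib_i=b_{i+1}$ and $h_ib_{i+1}=\beta_ib_i$ for $1\le i<p$. The conjugates of $h_i^2$ include the diagonal matrices with $\beta_i$ in any two positions and $1$ elsewhere. So $\diag(\beta_i^2,1,\dots,1)\in G$, whence $\beta_i=\pm1$. Since $h_i$ is not a rotation, $\beta_i=-1$. Hence the $h_i$ generate the group $\Lambda$ of signed permutation matrices of determinant $1$.

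Every matrix unit is a $\mathbb Z[1/2]$-linear combination of elements of $\Lambda$. Since traces of elements of $G_0$ are algebraic integers, all matrix entries of $G_0$ are integral over $\mathbb Z[1/2]$. Reduce $G_0$ modulo a prime above $p$. The kernel is a normal $p$-subgroup, so it lies in $P$. It contains $D$ and no element of $P\setminus D$. Thus $D$ is normal in $G_0$, and $G_0$ is monomial.

Let $x\in\Lambda$ be the cyclic permutation matrix, and let $v=\sum b_i$. Then $\langle x,z\rangle$ is a frame group, and $\langle x\rangle\times Z$ is a Sylow subgroup of its centralizer. By (ii), $\langle x\rangle$ is a Sylow subgroup of $G((\C v)^\perp)$. So it is an atom, with $e=p-1$ by (1). Lemma \ref{scalars} and (i) now give $h\in G_0$ which fixes $v$ and acts on $\langle x\rangle$ with order $p-1$. A monomial matrix fixing $v$ is a permutation matrix, and this one is a $(p-1)$-cycle, hence odd. Then $h\Lambda$ contains the rotation $\diag(-1,1,\dots,1)$, a contradiction.

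\medskip\noindent{\it Step 2: $p\in\{5,7,11\}$.} By Step 1, $e=p-1$ and $p\ge5$. By (ii), no nonidentity element of $D$ is supported on fewer than $p-1$ lines. Let $C\subset D$ be the atom supported on $\ell_1^\perp$, and take $h$ as in Lemma \ref{scalars}. Since $D/C$ is faithful on $\ell_1$, the group $D$ has rank two. So $h$ normalizes $E$, and $h\in G_0$ by (i).

Fix $d\in P\setminus D$. Any $u\in C_D(h)$ is a scalar on $\ell_1^\perp$, so $[u,d]$ is supported on two lines and must be trivial. Thus $D=C\times Z$. The cyclic group $[D,d]\cong C$ is annihilated by $1+d+\dots+d^{p-1}$, which acts as an integer congruent to $p$ modulo $p^2$. Hence $|C|=p$ and $P/Z\cong\F_p^2$.

The automorphisms of $D$ fixing $Z$ pointwise have a normal Sylow subgroup, induced by $P$. By the Frattini argument there is $\tilde h\in N_{G_0}(P)$ acting on $D/Z$ as $h$ does, say by $\omega$. It preserves commutators, so its eigenvalues on $P/Z$ are $\omega^{\pm1}$. The $p$-th power map $P/Z\to Z/Z^p$ is an $\tilde h$-invariant homomorphism, so it is trivial. Therefore each of the $p+1$ subgroups $D'$ strictly between $Z$ and $P$ is isomorphic to $\mathbb Z/p\times Z$ and is the centralizer of a normal frame group.

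What we proved for $D$ now applies to every $D'$. The image of $N_{G_0}(P)$ in $SL_2(p)$ has order prime to $p$, and every line of $\F_p^2$ is an eigenline of one of its elements of order $p-1$. Its image in $PGL_2(p)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. In these groups all elements of order at least $6$ lie in one cyclic subgroup, and so account for at most two eigenlines. Hence $(p-1)/2\le5$.

\medskip\noindent{\it Step 3: $H^3(S(V)/G)\ne0$.} A subgroup of $P$ with a nonzero fixed vector meets $Z$ trivially, so it is trivial or is an atom with $e=p-1$. Hence $H^j(G_v)=0$ for $v\ne0$ and $0<j<2p-3$. The Leray spectral sequence of the map from the Borel construction to $S(V)/G$ gives $H^3(S(V)/G)\cong H^3(G)$.

The proper subgroups of $P$ containing their centralizers are the groups $D'$. The normalizer of $D'$ in $G$ acts on $Z$ by $\pm1$, so its image in $\operatorname{Aut}(D')$ has a nontrivial normal Sylow subgroup. By Alperin's fusion theorem [AKO, Part I], $N_G(P)$ controls fusion. The stable elements theorem then gives $H^3(G)=H^3(P)^{N_G(P)}$.

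Let $T$ be the circle of scalars, and consider the circle bundle $BP\to B(PT)$. There is an exact sequence
$$0\to H^2(P/Z)\to H^2(B(PT))\to H^2(BT).$$
Let $\kappa\in H^2(P/Z)$ be the product of a basis of $H^1(P/Z)$; it spans the $\tilde h$-invariants of $H^2(P/Z)$. The Euler class of the bundle is $\tilde h$-invariant, and it restricts to zero on $BT$ because $p$ divides $|Z|$. So it is a multiple of $\kappa$. Since $\kappa^2=0$, the Gysin sequence shows that $\kappa$ is in the image of integration along the fiber, $H^3(P)\to H^2(B(PT))$.

A complex linear element of $N_G(P)$ preserves both $\kappa$ and the orientation of the fiber, and an antilinear one negates both. The action of $N_G(P)$ on $H^3(P)$ is through a group of order prime to $p$. Averaging a preimage of $\kappa$ gives a nonzero invariant class.
\EOP

\section{Arbitrary groups and the quotient complex $\dwr$}

It remains to allow rotations. We use the idea, due to Mikha\^ilova and Lange, of dividing by a normal rotation group and linearizing the action that is left. When we cannot do this, Lemma \ref{test} will apply directly.

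\medskip\noindent{\sc Proof of Theorem \ref{main}.}
By Lemma \ref{orient} we may take $G\subset SO(V)$. Let $N=G^\rot$. If $N\ne1$, then Proposition \ref{reduce} below gives one of two alternatives:
\begin{itemize}
\item[(A)] $Pv\subseteq Nv$ for some Sylow subgroup $P$ of $G$ and some $v\ne0$;
\item[(B)] there is a nontrivial normal subgroup $L$ of $G$, contained in $N$, such that $V/L$ is equivariantly homeomorphic to an orthogonal representation of $G'=G/L$.
\end{itemize}
In case (B), $G$ is Cohen-Macaulay if and only if $G'$ is. Lemma \ref{inherit} below shows that $\overline{G'}=\overline G$ and that $G'$ inherits (1) and (2).

For sufficiency, let $G$ be a counterexample of least order, with $V=\supp G$. Its proper isotropy groups are Cohen-Macaulay. Alternative (B) contradicts minimality, and (A) contradicts Lemma \ref{test} applied to $N$. So $N=1$. Every isotropy group with $c=2p$ has abelian Sylow subgroups, by (2) if $p\in\{5,7,11\}$ and by Proposition \ref{exotic} otherwise. Now Theorem \ref{norot} gives a contradiction.

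Condition (1) is necessary by Proposition \ref{critical}. For (2), suppose that $G$ is Cohen-Macaulay, $\dim V=2p$ and $\overline G$ has a nonabelian Sylow subgroup, with $|G|$ least possible. Proposition \ref{exotic} excludes $N=1$, and minimality excludes (B). In case (A), a Sylow subgroup of $G_v$ maps onto one of $\overline G$. It acts faithfully on $v^\perp$, so it is abelian, a contradiction.
\EOP

\begin{prop}\label{reduce}
If $N=G^\rot$ is nontrivial, then (A) or (B) holds.
\end{prop}

\proof
Let $V_1$ be a nontrivial isotypic component of $N$, and let $G_1$ be its setwise stabilizer. The distinct $G$-translates of $V_1$ are orthogonal.

First suppose that an element of $N$ acts on $V_1$ as a real reflection. Then so does an element of a Sylow $2$-subgroup $Q$ of $N$. Let $R$ be a Sylow $p$-subgroup of $N_G(Q)$. The reflections in $Q|_{V_1}$ generate a $2$-group, so its number of chambers is a power of $2$. Hence $R\cap G_1$ preserves a chamber and fixes a nonzero vector in it. The sum $v$ of the $R$-translates of this vector is nonzero and fixed by $R$. By the Frattini argument $NR$ contains a Sylow subgroup of $G$, so (A) holds.

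Otherwise every rotation is supported in $V_1$ or in $V_1^\perp$. Then $N_1=N|_{V_1}$ is a rotation group and a direct factor of $N$. Let $L$ be the product of its conjugates. By inducing from $G_1$, we get (B) as soon as the action of $G_1$ on $V_1/N_1$ can be linearized. By summing translates, we get (A) as soon as a Sylow subgroup $P_1$ of $G_1$ satisfies $P_1u\subseteq N_1u$ for some nonzero $u\in V_1$.

Suppose that $N_1$ is not absolutely irreducible. Its commutant is a simple algebra acting faithfully on the support of a rotation, so it is $\C$ or $M_2(\R)$. It therefore contains an orthogonal complex structure, unique up to sign. Thus $N_1$ is a complex reflection group, and $G_1$ acts by linear and antilinear maps. By the Chevalley-Shephard-Todd theorem, $\C[V_1]^{N_1}$ is a polynomial ring. Averaging gives a $G_1$-stable graded space of basic invariants, and evaluating these linearizes the action on $V_1/N_1$.

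Now let $N_1$ be absolutely irreducible. If $\dim V_1$ is odd, then $P_1$ fixes a nonzero vector. If $\dim V_1=4$, then Theorem \ref{lange} linearizes the action. This leaves the groups of Theorem \ref{list}.

In cases (b) and (c), $N_1$ has $2$-power index in its normalizer in $O(V_1)$, so any $u$ will do. In (b) this is because the derived subgroup is absolutely irreducible and its outer automorphism group is a $2$-group. In (c) it is because $\operatorname{Out}(2^{1+6}_+)\cong S_8$, where a copy of $GL_3(2)$ or $A_8$ has index at most $2$ in its normalizer.

In case (a), note that the blocks of any system of imprimitivity are real lines or planes, since some rotation moves a block. A rotation moves at most four lines or two planes, so it preserves some block. Take a system with the fewest blocks. Then $N_1$ permutes the blocks primitively, so its Fitting subgroup acts on them trivially or through a regular group. Hence the rotations in the Fitting subgroup preserve every block. They generate a nontrivial characteristic subgroup whose irreducible constituents have dimension at most $2$ and multiplicity at most $2$. As $\dim V_1\ge6$, its isotypic components form a system of imprimitivity, which is preserved by $G_1$.

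Since $N_1$ is transitive on this system, we may choose $P_1$ to preserve one of its blocks $\ell$. If $\ell$ is a line, then $P_1$ fixes it pointwise. If $\ell$ is a plane, then some $s\in N_1$ preserves $\ell$ and reverses its orientation, since otherwise $N_1$ would preserve a complex structure. For $x\in P_1$, the element $xsx^{-1}s^{-1}$ of $N_1$ acts on $\ell$ as $x^2$. Since $p$ is odd, $P_1u\subseteq N_1u$ for $u\in\ell$.
\EOP

\begin{lem}\label{inherit}
In case (B), $\overline{G'}=\overline G$, and each of (1) and (2) passes from $G$ to $G'$.
\end{lem}

\proof
Let $\pi:V\to V'$ be the map to the representation of $G'$. The group $G'$ preserves orientation because $G$ does. The stabilizer of $\pi(v)$ is $G_vL/L$, and $\pi$ is locally injective on each set $\{v:G_v=H\}$. Comparing dimensions, we find that each isotropy group $H'$ of $G'$ satisfies
$$c(H')=\min\{c(H): H\text{ is an isotropy group of }G\text{ and }HL/L=H'\}.$$
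The case $c(H')=2$ shows that $(G')^\rot=N/L$, so $\overline{G'}=\overline G$.

If $H$ attains the minimum, then $\overline H\cong HN/N\cong\overline{H'}$. If $H'$ is critical, then so is $H$. Indeed, a smaller isotropy group $H_1$ with $p$ dividing $|\overline{H_1}|$ would also have image $H'$, although $c(H_1)<c(H)$.
\EOP

The theorem also describes the isolated failures of Cohen-Macaulayness. If $S(V)/G$ is a homology manifold, then the stabilizers of nonzero vectors satisfy (1) and (2), which gives the following.

\begin{cor}
Let $G\subset SO(V)$, and suppose that $S(V)/G$ is a homology manifold but not a homology sphere. Then either the Sylow subgroups of $\overline G$ act freely on the sphere $S(V)/G^\rot$, or $p\in\{5,7,11\}$ and $\dim V=2p$.
\end{cor}

Example \ref{heis} shows that the second case is needed for all three primes. When $V$ is a complex representation, Theorem \ref{main} decides whether the singularity $V/G$ is $p$-smooth in the sense of [JW]. Combined with Theorem \ref{rings}, it gives the following.

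\begin{cor}
Let $\Delta$ be the Coxeter complex of a finite reflection group $W$, let $G\subseteq W$, and let $k$ have odd characteristic $p$. Then $k[\Delta]^G$ is Cohen-Macaulay if and only if $G^+$ satisfies (1) and (2). If so and $W=S_n$, then $k[x_1,\dots,x_n]^G$ is Cohen-Macaulay.
\end{cor}

We can now answer [He, Question 3.1].

\begin{cor}
The complex $\dwr$ is Cohen-Macaulay over $\F_p$ if and only if $l\le2$ or $p>m$.
\end{cor}

\proof
Sufficiency is in [He]. Let $l\ge3$ and $p\le m$, and write vectors as arrays with $m$ rows of length $l$. Take $v$ whose first $p$ rows are equal and whose entries are otherwise distinct. Its stabilizer is the group $S_p$ permuting these rows, which contains no rotations. Its orientation-preserving subgroup is critical, since the smaller isotropy groups lie in proper Young subgroups of $S_p$. It has $c=l(p-1)>2e$, so (1) fails.
\EOP

For $p=2$, the critical groups no longer detect even the obstruction in degree one. Let the binary octahedral group $G$ act on $\R^4\oplus\R^2$, in the usual way on $\R^4$ and through its character of order two on $\R^2$. The only critical group is the binary tetrahedral group $H$, and $S^3/H$ is a mod $2$ homology sphere. Yet $G/H$ acts freely on $S^5/H$, so $H^1(S^5/G;\F_2)\ne0$.

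\begin{qn}
For which finite groups $G\subset O(V)$ is $S(V)/G$ Cohen-Macaulay over $\F_2$?
\end{qn}

\begin{thebibliography}{AKO}

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, {\it Fusion systems in algebra and topology}, Cambridge Univ. Press, 2011.

\bibitem[BM]{BM} B. Blum-Smith and S. Marques, When are permutation invariants Cohen-Macaulay over all fields?, {\it Algebra Number Theory} 12 (2018).

\bibitem[Br]{Br} G. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CW]{CW} H. E. A. Campbell and D. Wehlau, When are permutation invariants Cohen-Macaulay?, arXiv:2308.09056.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, {\it Geom. Topol.} 13 (2009).

\bibitem[Du]{Du} A. Duval, Free resolutions of simplicial posets, {\it J. Algebra} 188 (1997).

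\bibitem[GS]{GS} A. Garsia and D. Stanton, Group actions on Stanley-Reisner rings and invariants of permutation groups, {\it Adv. Math.} 51 (1984).

\bibitem[Go]{Go} D. Gorenstein, {\it Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem[He]{He} P. Hersh, A partitioning and related properties for the quotient complex $\dwr$, with an appendix by V. Reiner, {\it J. Pure Appl. Algebra} 178 (2003).

\bibitem[JW]{JW} D. Juteau and G. Williamson, Kumar's criterion modulo $p$, {\it Duke Math. J.} 163 (2014).

\bibitem[Ke1]{Ke1} G. Kemper, On the Cohen-Macaulay property of modular invariant rings, {\it J. Algebra} 215 (1999).

\bibitem[Ke2]{Ke2} G. Kemper, The depth of invariant rings and cohomology, {\it J. Algebra} 245 (2001).

\bibitem[La1]{La1} C. Lange, Characterization of finite groups generated by reflections and rotations, {\it J. Topol.} 9 (2016).

\bibitem[La2]{La2} C. Lange, When is the underlying space of an orbifold a manifold?, {\it Trans. Amer. Math. Soc.} 372 (2019).

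\bibitem[La3]{La3} C. Lange, Equivariant smoothing of piecewise linear manifolds, {\it Math. Proc. Cambridge Philos. Soc.} 164 (2018).

\bibitem[LM]{LM} C. Lange and M. Mikha\^ilova, Classification of finite groups generated by reflections and rotations, {\it Transform. Groups} 21 (2016).

\bibitem[Mi]{Mi} M. Mikha\^ilova, On the quotient space modulo the action of a finite group generated by pseudoreflections, {\it Math. USSR-Izv.} 24 (1985).

\bibitem[Mu]{Mu} J. Munkres, Topological results in combinatorics, {\it Michigan Math. J.} 31 (1984).

\bibitem[Re]{Re} V. Reiner, Quotients of Coxeter complexes and $P$-partitions, {\it Mem. Amer. Math. Soc.} 95 (1992), no. 460.

\bibitem[St]{St} R. Stanley, $f$-vectors and $h$-vectors of simplicial posets, {\it J. Pure Appl. Algebra} 71 (1991).

\end{thebibliography}

\end{document}
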